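\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[height=22.5cm,width=16cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Rtheorem}{Restriction Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sat}{sat}
\newcommand{\ce}{\mathbb C}
\newcommand{\er}{\mathbb R}
\newcommand{\im}{\mathrm i}
\newcommand{\lieg}{\mathfrak g}
\newcommand{\lieh}{\mathfrak h}
\newcommand{\liep}{\mathfrak p}
\newcommand{\lieu}{\mathfrak u}
\newcommand{\M}{\mathcal M}
\newcommand{\quot}[2]{#1/\!\!/#2}
\newcommand{\xh}{X^{\langle H\rangle}}
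\newcommand{\step}[1]{\medskip\noindent\textit{#1}\ }

\title[A short proof of the Quotient Restriction Theorem]
{A short proof of the Quotient Restriction Theorem for real reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
St\"otzel's Restriction Theorem compares the topological Hilbert quotient
by a real reductive group with a quotient by the normalizer of a generic
isotropy group. We give a short proof of the full theorem which needs
neither the reductivity of the normalizer nor a stratification theorem.
The retraction onto a closed orbit cuts the space on which the normalizer
acts into finitely many open and closed pieces. The quotient, the fibers of
the comparison map and the splitting number are all read off from these
pieces.
\end{abstract}

\maketitle

\section{Introduction}

Consider a connected complex semisimple group $G$ acting on its Lie algebra
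$\lieg$, and choose a Cartan subalgebra $\lieh$ with Weyl group
$\mathcal W$. The quotient of $\lieg$ can be computed on $\lieh$.

\medskip

(Chevalley) \textit{The natural morphism
$\lieh/\mathcal W\to\quot{\lieg}{G}$ is an isomorphism.}

\medskip

For a more general $G$-space $X$, one replaces $\lieh$ by a set of fixed
points of the isotropy group $H$ of a generic closed orbit, and
$\mathcal W$ by the normalizer $N$ of $H$ in $G$. We write $X^H$ for the
fixed point set, $\xh$ for the set of points with closed $G$-orbit and
isotropy group equal to $H$, and $Y$ for the closure of $\xh$. The
following statements come from \cite{LR} and \cite{Sch}.

\medskip

(Luna, Richardson) \textit{If $G$ is complex reductive, $X$ is an
irreducible normal affine $G$-variety and $\quot{X^H}{N}$ is irreducible,
then $\quot{X^H}{N}\to\quot XG$ is an isomorphism.}

\medskip

(Schwarz) \textit{If $G$ is compact and $X$ is a smooth $G$-manifold with
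connected orbit space, then $Y/N\to X/G$ is a homeomorphism.}

\medskip

St\"otzel \cite{St} found the corresponding result for a real reductive
group $G$. He works with locally $G$-semistable spaces $X$. These have a
quotient $\pi\colon X\to\quot XG$ which parameterizes the closed orbits,
and they embed into representations locally over this quotient. The stratum
$I_H(X)$ is the union of the fibers of $\pi$ which meet $\xh$. A dense
stratum may fall into several strata when it is intersected with a slice,
and the splitting number $n(x)$ counts those which reach the center of the
slice. The definitions are recalled in Section~\ref{sec:spaces}. A map is
called finite if it is proper and its fibers are finite.

\begin{Rtheorem}[St\"otzel]
Suppose that the stratum $I_H(X)$ of a locally $G$-semistable space $X$ is
dense. Then $Y$ has a topological Hilbert quotient
$\pi_N\colon Y\to\quot YN$, and
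\[\Phi\colon\quot YN\to\quot XG,\qquad \pi_N(y)\mapsto\pi(y),\]
is continuous, finite and onto. Its fiber over $\pi(x)$ has exactly $n(x)$
elements for every $x\in X$, and it fails to be open at $\pi_N(y)$ for
every $y\in Y$ with $n(y)>1$.
\end{Rtheorem}

Our purpose is to give a simpler proof. Like \cite{St}, we start from the
quotient and slice theorems for a $G$-representation
(Theorem~\ref{thm:HS}), on which the definitions rest. Apart from these we
use only basic Lie theory and topology.

The proof in \cite{St}, which is the only earlier one known to us, applies
the theory of gradient maps to $G$, to $N$ and to the isotropy group acting
on a slice, and compares the three zero fibers. This requires two kinds of
preparation. First, one shows by means of a theorem of Poguntke \cite{Po}
and of Zariski closures that $N$ is compatible with the Cartan
decomposition of $G$, and deduces that conjugate compatible subgroups are
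conjugate under the maximal compact subgroup
\cite[Lemmas~2.10 and~2.11]{St}. Second, one proves a stratification
theorem, using the algebraicity of the nullcone and an induction over
isotropy groups \cite[Theorem~3.1 and Proposition~3.3]{St}.

Neither preparation is needed here, and only the zero fiber for $G$ occurs.
Let $C$ be a closed orbit. An identity of linear algebra implies that $C^H$
consists of finitely many open $N$-orbits $O_i$, and that the $N$-orbit of
any $H$-fixed point over $\pi(C)$ has one of them in its closure. A slice
provides an equivariant retraction $p$ of a neighborhood of $C$ onto $C$,
and we put
\[Y_i=Y\cap p^{-1}(O_i).\]
Over $\pi(C)$, two $N$-orbit closures in $Y$ meet exactly when they lie in
the same $Y_i$. This constructs $\quot YN$ and computes the fibers of
$\Phi$ at the same time. The open strata of the slice are then cut out of
$I_H(X)$ by the saturations of the same sets $Y_i$.

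Several ingredients are known. For complex affine varieties, the facts on
fixed points in Section~\ref{sec:fixed} are due to Luna \cite{Lu}. The
identity \eqref{eq:identity} is a real and polarized form of the
observation in Losev's proof \cite{Lo} of Luna's closed orbit criterion.
Jablonski \cite[Section~2]{Ja} uses such an orthogonality relation to
compare tangent spaces of orbits of real and complex algebraic groups, and
the passage from tangent spaces to orbits goes back to Richardson
\cite{Ri}. The retraction $p$ and the openness of the $O_i$ appear in an
auxiliary role in \cite[Lemma~3.4]{St}. The correspondence between points
of a fiber and strata, and the reason why $\Phi$ is not open, are also
those of \cite[Section~4.2]{St}. Our contribution is the derivation of the
whole theorem from the sets $Y_i$. The stratification and smoothness
theorems of \cite{St} are separate results which we do not reprove.

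\section{Locally semistable spaces}\label{sec:spaces}

In this section we recall the setting of \cite{St} and state the background
theorem.

\subsection{Real reductive groups}

Let $U^\ce=U\exp(\im\lieu)$ be the complexification of a compact Lie group
$U$. A closed subgroup $G$ of $U^\ce$ is \emph{compatible} if
$G=K\exp(\liep)$ with $K=G\cap U$ and $\liep=\lieg\cap\im\lieu$. Such a
group has finitely many components, and it is stable under the map which
sends $g=k\exp(\xi)$ to $g^*=\exp(\xi)k^{-1}$. We fix a compatible group
$G$ together with its decomposition $G=K\exp(\liep)$.

By a \emph{$G$-module} we mean a finite dimensional holomorphic
representation $V$ of some $U^\ce$ which contains $G=K\exp(\liep)$ as a
compatible subgroup. We equip $V$ with the real part of a $U$-invariant
Hermitian inner product. Then
\[\langle gv,w\rangle=\langle v,g^*w\rangle\qquad(g\in G,\ v,w\in V).\]
Applying this to the adjoint representation and restricting to $\lieg$, we
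obtain an inner product on $\lieg$ for which $\Ad(g^*)$ is the adjoint of
$\Ad(g)$.

\subsection{The topological Hilbert quotient}

For points of a topological $G$-space $X$, write $x\sim y$ if
$\overline{Gx}\cap\overline{Gy}\neq\emptyset$. The \emph{topological
Hilbert quotient} is said to exist if $\sim$ is an equivalence relation. It
is then the map $\pi\colon X\to\quot XG:=X/{\sim}$, where the target has
the quotient topology. The same terminology applies to any subgroup of $G$.

The \emph{saturation} of $A\subset X$ is $\sat(A):=\pi^{-1}(\pi(A))$. An
open set $W$ with $\sat(W)=W$ is called \emph{$G$-open}. It contains the
closures of its orbits, and $\sat(A)\cap W=\sat(A\cap W)$ for all $A$.

Let $Gx$ be closed. A \emph{slice} at $x$ is a locally closed
$G_x$-invariant set $S\ni x$ such that $GS$ is $G$-open and
$G\times^{G_x}S\to GS$, $[g,s]\mapsto gs$, is a homeomorphism.

\subsection{Semistable spaces}

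For a $G$-module $V$, the zero fiber of the gradient map is the closed set
\[\M=\{v\in V;\ \langle\xi v,v\rangle=0\text{ for all }\xi\in\lieg\}.\]
(For $\xi$ in the Lie algebra of $K$ the condition holds automatically.)
The next theorem is the linear case of \cite[Theorem~1.1]{HS}; see also
\cite{RS} for real algebraic groups.

\begin{theorem}\label{thm:HS}
Let $V$ be a $G$-module.
\begin{enumerate}
\item The quotient $\quot VG$ exists. Each of its fibers contains exactly
one closed orbit, which lies in the closure of every orbit of that fiber.
\item An orbit is closed if and only if it meets $\M$. For $v\in\M$ we have
$Gv\cap\M=Kv$, the group $G_v$ is compatible, and there is a slice at $v$.
\item The natural map $\M/K\to\quot VG$ is a homeomorphism.
\end{enumerate}
\end{theorem}

A \emph{$G$-semistable space} is a closed invariant subset $X$ of a
$G$-open subset of a $G$-module $V$. Note that $X$ contains the closure in
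$V$ of each of its orbits. A $G$-space is \emph{locally $G$-semistable} if
its topological Hilbert quotient exists and it is covered by $G$-open sets
which are equivariantly homeomorphic to $G$-semistable spaces. The
description of the fibers in (1) carries over to such a space. It also has
a slice at every point of a closed orbit, obtained by translating a slice
in $V$ and intersecting it with the semistable subset.

\begin{corollary}\label{cor:closed}
Let $X\subset V$ be $G$-semistable and let $B\subset X\cap\M$ be closed in
$X$. Then $\sat(B)$ is closed in $X$.
\end{corollary}

\begin{proof}
Let $B'\subset\M$ be the closure of $B$ in $V$. Its saturation in $V$ is
closed, by (3) and the compactness of $K$. If $x\in X$ is equivalent to
$v\in B'$, then $v\in\overline{Gx}\subset X$ because $Gv$ is closed, and
hence $v\in B$. So the saturation of $B'$ intersects $X$ in $\sat(B)$.
\end{proof}

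\subsection{Strata and the splitting number}

Let $X$ be locally $G$-semistable and let $H$ be a compatible subgroup of
$G$. Put
\[\xh=\{x\in X;\ Gx\text{ is closed},\ G_x=H\},\qquad
I_H(X)=\{x\in X;\ \overline{Gx}\cap\xh\neq\emptyset\}.\]
The set $I_H(X)=\sat(\xh)$ is the \emph{stratum} of $H$.

Let $S$ be a slice at $x$ and let $L=G_x$. The same formulas, applied to
the $L$-space $S$ and to subgroups $J$ of $L$, define the strata $I_J(S)$.
They depend only on the $L$-conjugacy class of $J$. (The slices used in
\cite{St} are $L$-semistable, and $J$ is there required to be compatible.
By Theorem~\ref{thm:HS}\,(2) this gives the same non-empty strata.) The
\emph{splitting number} $n(x)$ is the number of strata of $S$ which are
open in $S$ and have $x$ in their closure. One sets $n(x')=n(x)$ for all
$x'\sim x$. Our proof works for any choice of $x$ and $S$, so it shows in
particular that $n$ is well defined.

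The following properties are formal consequences of
$GS\cong G\times^LS$.

\begin{lemma}\label{lem:slice}
Let $S$ be a slice at $x$ and let $L=G_x$.
\begin{enumerate}
\item The map $p\colon GS\to Gx$, $p(gs)=gx$, is a continuous equivariant
retraction.
\item If $S'$ is open in $S$, then $GS'$ is open in $X$.
\item For $s\in S$, the closed $G$-orbit over $\pi(s)$ meets $S$ in a
single $L$-orbit $Lt$. We have $s\in I_J(S)$ if and only if $G_t$ is
conjugate to $J$ in $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $p$ is induced by $G\times^LS\to G/L$, and the preimage of $GS'$ in
$G\times S$ is the open set $G\times LS'$. This gives (1) and (2). For
$s\in S$ we have $Gs\cap S=Ls$ and $G_s=L_s$. By (2), the set
$G(S\setminus\overline{Ls})$ is open. It misses $Gs$, so
$\overline{Gs}\cap S$ is the closure of $Ls$ in $S$. Since
$\overline{Gs}\subset GS$, it follows that $Gs$ is closed in $X$ exactly
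when $Ls$ is closed in $S$. Hence the closed $G$-orbit over $\pi(s)$ cuts
out the only closed $L$-orbit in the closure of $Ls$, which proves (3).
\end{proof}

By (3), strata belonging to different $L$-conjugacy classes are disjoint.

\section{Fixed point sets}\label{sec:fixed}

\subsection{Orbits of the normalizer}

Let $X$ be locally $G$-semistable, let $H$ be a compatible subgroup of $G$
and let $N$ be its normalizer, which is a closed subgroup of $G$. The
$N$-invariant set $X^H$ is closed, as one sees in the semistable open
subsets.

\begin{proposition}\label{prop:fixed}\
\begin{enumerate}
\item If $A$ is a closed $N$-invariant subset of $X^H$, then $\sat(A)$ is
closed and every closed $G$-orbit in $\sat(A)$ meets $A$.
\item If $C$ is a closed $G$-orbit, then $C^H$ consists of finitely many
$N$-orbits, each of which is open and closed in $C^H$.
\end{enumerate}
\end{proposition}

\subsection{The proof of Proposition~\ref{prop:fixed}}

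Let $\lieg^H$ be the space of $\Ad(H)$-fixed vectors in $\lieg$. Since
$\exp(\lieg^H)$ centralizes $H$, this space is contained in the Lie algebra
of $N$ and preserves $V^H$ for every $G$-module $V$.

\begin{lemma}\label{lem:linear}
Let $V$ be a $G$-module.
\begin{enumerate}
\item Every non-empty closed $N$-invariant subset of $V^H$ meets $\M$.
\item For $v\in V^H$ we have $\lieg v\cap V^H=\lieg^Hv$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi\mapsto\xi_0$ be the orthogonal projection of $\lieg$ onto
$\lieg^H$. Given $v,w\in V^H$, define $\eta\in\lieg$ by
$\langle\xi,\eta\rangle=\langle\xi v,w\rangle$ for all $\xi\in\lieg$. For
$h\in H$ we have $h^*\in H$, and therefore
\[\langle\xi,\Ad(h^*)\eta\rangle=\langle h\xi h^{-1}v,w\rangle
=\langle\xi v,h^*w\rangle=\langle\xi,\eta\rangle.\]
Thus $\eta\in\lieg^H$, which yields
\begin{equation}\label{eq:identity}
\langle\xi v,w\rangle=\langle\xi_0v,w\rangle
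\qquad(\xi\in\lieg,\ v,w\in V^H).
\end{equation}
A vector $v$ of least norm in a set as in (1) satisfies
$\langle\xi_0v,v\rangle=0$ for all $\xi$, so $v\in\M$ by
\eqref{eq:identity}. If $v$ and $\xi v$ lie in $V^H$, then
\eqref{eq:identity} with $w=\xi v-\xi_0v$ gives $\xi v=\xi_0v$. This proves
(2).
\end{proof}

Both parts of the proposition can be checked on the members of a covering
by $G$-open sets. So we may assume that $X\subset V$ is $G$-semistable.

(1) For $a\in A$, the closure of $Na$ in $V$ is contained in
$\overline{Ga}\subset X$, hence in $A$. It meets $\M$ by
Lemma~\ref{lem:linear}\,(1). Consequently $\sat(A)=\sat(A\cap\M)$. This set
is closed by Corollary~\ref{cor:closed}, and its closed orbits are the
orbits through $A\cap\M$ by Theorem~\ref{thm:HS}.

(2) Being a closed orbit, $C$ is an embedded submanifold of $V$. Let
$v\in C^H$, and let $E$ be the sum of $V^H$ and a real linear complement of
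$V^H+\lieg v$ in $V$. Then $E$ is transversal to $C$ at $v$. So $C\cap E$
is a manifold near $v$, with tangent space
\[\lieg v\cap E=\lieg v\cap V^H=\lieg^Hv\]
by Lemma~\ref{lem:linear}\,(2). The orbit map $N\to C\cap E$,
$g\mapsto gv$, is therefore a submersion at the identity, and $Nv$ is a
neighborhood of $v$ in $C^H\subset C\cap E$. Thus all $N$-orbits in $C^H$
are open, and hence also closed. By Lemma~\ref{lem:linear}\,(1) each of
them meets $C^H\cap\M$. This set is compact, being closed in a $K$-orbit,
so there are only finitely many of them. \qed

\section{The Restriction Theorem}

\subsection{The statement}

We keep the notation of Section~\ref{sec:fixed} and put $I=I_H(X)$. The
closure $Y$ of $\xh$ is a closed $N$-invariant subset of $X^H$.

\begin{Rtheorem}
If $I$ is dense in $X$, then the following hold.
\begin{enumerate}
\item[(a)] The topological Hilbert quotient $\pi_N\colon Y\to\quot YN$
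exists, and the induced map $\Phi\colon\quot YN\to\quot XG$ is continuous,
finite and onto.
\item[(b)] For every $x\in X$, the fiber $\Phi^{-1}(\pi(x))$ has $n(x)$
elements.
\item[(c)] For $y\in Y$ with $n(y)>1$, the map $\Phi$ is not open at
$\pi_N(y)$.
\end{enumerate}
\end{Rtheorem}

The decomposition used in the proof is already visible for a finite group.

\begin{example}
Let $G$ be the dihedral group of order eight generated by
$\sigma(a,b,c)=(a,-b,c)$ and $\tau(a,b,c)=(b,a,-c)$, acting on the pair of
crosses
\[X=\{(a,b,c)\in\er^3;\ ab=0,\ c=\pm1\}.\]
The stratum of $H=\{1,\sigma\}$ is the complement of the orbit of
$x=(0,0,1)$, and $N=G_x$. The upper cross is a slice at $x$. Its open
strata are the two punctured axes, so $n(x)=2$. The set $Y$ consists of the
two lines $\{(a,0,\pm1);\ a\in\er\}$, which are separated by the retraction
$p(a,b,c)=(0,0,c)$. The saturation of each line meets the slice in one of
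the two axes. The map $\Phi$ identifies the end points of the two
half-lines which form $Y/N$.
\end{example}

\subsection{The proof of the Restriction Theorem}

Conjugates of $H$ have the same dimension and the same finite number of
components, so none of them properly contains $H$. Hence
\begin{equation}\label{eq:equal}
\text{if $y\in Y$ and $G_y$ is contained in a conjugate of $H$, then $G_y=H$.}
\end{equation}

\step{Step 1: Every closed $G$-orbit meets $Y$, and $I$ is open.}
By Proposition~\ref{prop:fixed}\,(1), the set $\sat(Y)$ is closed. It
contains the dense set $I$, so $\sat(Y)=X$, and the same proposition shows
that every closed orbit meets $Y$. Now let $S$ be a slice at a point of
$\xh$. All isotropy groups in $GS$ are contained in conjugates of $H$. By
\eqref{eq:equal}, every closed orbit in $GS$ therefore meets $\xh$. Thus
$GS\subset I$, and $G$-open sets of this form cover $I$.

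\step{Step 2: The quotient and the fibers of $\Phi$.}
Let $C=Gx$ be any closed orbit and let $S$ be a slice at $x$. Put $L=G_x$
and $W=GS$, and let $p\colon W\to C$ be the retraction. By
Proposition~\ref{prop:fixed}\,(2), the set $C^H$ consists of open and
closed $N$-orbits $O_1,\dots,O_r$. We number them so that $O_1,\dots,O_m$
are the ones contained in $Y$. Since $p$ is equivariant, it maps $Y\cap W$
into $C^H$. Hence
\[Y\cap W=Y_1\sqcup\dots\sqcup Y_r,\qquad Y_i:=Y\cap p^{-1}(O_i),\]
where each $Y_i$ is $N$-invariant, open in $Y$ and closed in $W$.

For $y\in Y_i$ we have $\overline{Ny}\subset\overline{Gy}\subset W$, and so
$\overline{Ny}\subset Y_i$. If moreover $\pi(y)=\pi(x)$, then
$\overline{Ny}$ meets $C$ by Proposition~\ref{prop:fixed}\,(1). As
$Y_i\cap C\subset O_i$, we obtain
\begin{equation}\label{eq:sandwich}
O_i\subset\overline{Ny}\subset Y_i
\qquad\text{for all $y\in Y_i$ with $\pi(y)=\pi(x)$.}
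\end{equation}
In particular,
\begin{equation}\label{eq:m}
x\in\sat(Y_i)\iff i\leq m.
\end{equation}

By \eqref{eq:sandwich}, the $N$-orbit closures of two points of $Y$ over
$\pi(x)$ meet if and only if the points lie in the same $Y_i$. For points
in different fibers of $\pi$ they never meet. Since $C$ was arbitrary, the
relation defining $\quot YN$ is an equivalence relation. So $\pi_N$ exists,
$\Phi$ is well defined and continuous, and
\[\Phi^{-1}(\pi(x))\text{ has exactly $m$ elements.}\]
If $Z\subset\quot YN$ is closed, then $\Phi(Z)=\pi(\pi_N^{-1}(Z))$ is
closed by Proposition~\ref{prop:fixed}\,(1). A continuous closed map with
finite fibers is proper, and $\Phi$ is onto by Step~1. This proves (a).

\step{Step 3: The open strata of $S$.}
Write $O_i=Ng_ix$, and put $H_i=g_i^{-1}Hg_i\subset L$ and
$S_i=I_{H_i}(S)$. By the definition of the normalizer, we have for $g\in G$
\begin{equation}\label{eq:cosets}
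gx\in O_i\iff g\in Ng_iL\iff
g^{-1}Hg=l^{-1}H_il\text{ for some }l\in L.
\end{equation}
So no two of the $H_i$ are conjugate in $L$, and the $S_i$ are pairwise
disjoint. The closure of $Y_i$ in $X$ intersects $W$ in $Y_i$. Applying
Proposition~\ref{prop:fixed}\,(1) to this closure, we see that $\sat(Y_i)$
is closed in $W$ and that its closed orbits meet $Y_i$. We claim that
\begin{equation}\label{eq:strata}
S_i=S\cap I\cap\sat(Y_i).
\end{equation}

By Lemma~\ref{lem:slice}\,(3), both sides lie in $S\cap I$, and it suffices
to compare them at points $t\in S\cap I$ with closed $G$-orbit. Such a
point belongs to $\sat(Y_i)$ if and only if $gt\in Y_i$ for some $g\in G$,
that is, $gt\in Y$ and $gx\in O_i$. Since $G_t$ is conjugate to $H$,
\eqref{eq:equal} shows that $gt\in Y$ is equivalent to $G_t=g^{-1}Hg$. By
\eqref{eq:cosets}, a suitable $g$ therefore exists if and only if $G_t$ is
conjugate to $H_i$ in $L$, which means $t\in S_i$. This proves
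\eqref{eq:strata}.

The sets $\sat(Y_i)$ cover $W$ by Step~1. So \eqref{eq:strata} shows that
$S_1,\dots,S_r$ are relatively closed disjoint sets with union $S\cap I$.
As $I$ is open, each $S_i$ is open in $S$. Every non-empty open set
$S'\subset S$ meets $I$, because $GS'$ is open and $I$ is dense and
invariant. Hence every non-empty open stratum of $S$ is one of the $S_i$.

\step{Step 4: The splitting number.}
To prove (b) it remains to show that $x\in\overline{S_i}$ if and only if
$i\leq m$. If $x\in\overline{S_i}$, then $x\in\sat(Y_i)$, because this set
contains $S_i$ and is closed in $W$. Thus $i\leq m$ by \eqref{eq:m}.
Conversely, let $i\leq m$ and let $S'$ be an open neighborhood of $x$ in
$S$. The set $GS'\cap Y_i$ is open in $Y$ and contains $O_i$. It therefore
contains a point $gs\in\xh$ with $s\in S'$, and \eqref{eq:strata} gives
$s\in S_i$. Hence $x\in\overline{S_i}$, and we conclude that $n(x)=m$.

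\step{Step 5: Failure of openness.}
Let $y\in Y$ with $n(y)>1$, and take for $C$ the closed orbit over
$\pi(y)$. Say $y\in Y_i$, and choose $j\leq m$ with $j\neq i$. The set
$Y_i$ is open in $Y$ and contains the closures of its $N$-orbits, so it is
a union of fibers of $\pi_N$. Thus $\pi_N(Y_i)$ is an open neighborhood of
$\pi_N(y)$. Suppose that its image $\pi(Y_i)$ under $\Phi$ is a
neighborhood of $\pi(x)$. Then $\sat(Y_i)$ is a neighborhood of $x$, and it
meets $S_j$ by Step~4. But $\sat(Y_i)\cap S_j=S_i\cap S_j=\emptyset$ by
\eqref{eq:strata}. This contradiction proves (c). \qed

\begin{remark}
Except for surjectivity, Step~2 uses only that $Y$ is a closed
$N$-invariant subset of $X^H$. So for every compatible subgroup $H$,
without any density assumption, the quotient $\quot{X^H}{N}$ exists and its
map to $\quot XG$ is finite. This is a real counterpart of the finiteness
theorem of \cite{Lu}.
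\end{remark}

\begin{thebibliography}{Sch80}

\bibitem[HS07]{HS} P.~Heinzner and G.~W.~Schwarz, \emph{Cartan
decomposition of the moment map}, Math. Ann. \textbf{337} (2007), 197--232.
Theorem numbers refer to arXiv:math/0502515.

\bibitem[Ja08]{Ja} M.~Jablonski, \emph{Detecting orbits along subvarieties
via the moment map}, arXiv:0810.5697, 2008.

\bibitem[Lo06]{Lo} I.~V.~Losev, \emph{The Kempf--Ness theorem and invariant
theory}, arXiv:math/0605756, 2006.

\bibitem[Lu75]{Lu} D.~Luna, \emph{Adh\'erences d'orbite et invariants},
Invent. Math. \textbf{29} (1975), 231--238.

\bibitem[LR79]{LR} D.~Luna and R.~W.~Richardson, \emph{A generalization of
the Chevalley restriction theorem}, Duke Math. J. \textbf{46} (1979),
487--496.

\bibitem[Po98]{Po} D.~Poguntke, \emph{Normalizers and centralizers of
reductive subgroups of almost connected Lie groups}, J. Lie Theory
\textbf{8} (1998), 211--217.

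\bibitem[Ri67]{Ri} R.~W.~Richardson, \emph{Conjugacy classes in Lie
algebras and algebraic groups}, Ann. of Math. (2) \textbf{86} (1967),
1--15.

\bibitem[RS90]{RS} R.~W.~Richardson and P.~J.~Slodowy, \emph{Minimum
vectors for real reductive algebraic groups}, J. London Math. Soc. (2)
\textbf{42} (1990), 409--429.

\bibitem[Sch80]{Sch} G.~W.~Schwarz, \emph{Lifting smooth homotopies of
orbit spaces}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{51} (1980),
37--135.

\bibitem[St08]{St} H.~St\"otzel, \emph{A Quotient Restriction Theorem for
actions of real reductive groups}, arXiv:0811.4273, 2008.

\end{thebibliography}

\end{document}
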